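# Almost sure convergence of the randomly permuted ADMM for three-block convex quadratic programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct extension of the alternating direction method of multipliers (ADMM) to three blocks can diverge, even on a linear system. If the blocks are updated in a new random order at every iteration, the expected iterate is known to converge on linear systems and on equality constrained convex quadratic programs. Whether the iterates themselves converge has remained open, already for three blocks. We answer this question affirmatively for three blocks of arbitrary sizes. The randomly permuted ADMM with the standard multiplier update converges almost surely and in mean square on every solvable problem of this class whose subproblems have unique solutions, for every penalty parameter. Neither strong convexity nor a proximal term is needed. The convergence is linear, and the rate has the optimal order in the smallest positive eigenvalue of the scaled data. We also obtain convergence for $m\ge4$ blocks when $m-3$ of them are strongly convex and the penalty is small, and local convergence for smooth nonquadratic objectives. The case $m\ge 4$ without further assumptions is not settled.

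## 1 Introduction

We consider the convex quadratic program with $m$ blocks of variables

$$
\min\Big\{\theta(x):=\tfrac12x^\top Hx+h^\top x\ \Big|\ \sum_{i=1}^mA_ix_i=b\Big\},\tag{1.1}
$$

where $x=(x_1,\dots,x_m)$, $x_i\in\mathbb R^{n_i}$, $A=(A_1,\dots,A_m)$ and $H\succeq0$. The matrix $H$ may couple the blocks. When $\theta=0$, the model is the linear system $Ax=b$. With a multiplier $z$ and a penalty parameter $\beta>0$, the augmented Lagrangian of (1.1) is

$$
\mathcal L_\beta(x,z):=\theta(x)-z^\top(Ax-b)+\tfrac\beta2\|Ax-b\|^2 .
$$

We study the randomly permuted ADMM (RP-ADMM). At iteration $k$ it draws a uniformly distributed permutation $\pi$ of $\{1,\dots,m\}$, independently of the past, and computes

$$
\begin{cases}
x_{\pi_s}^{k+1}=\arg\min\limits_{x_{\pi_s}}\ \mathcal L_\beta\big(x_{\pi_1}^{k+1},\dots,x_{\pi_{s-1}}^{k+1},x_{\pi_s},x_{\pi_{s+1}}^{k},\dots,x_{\pi_m}^{k},z^k\big),\quad s=1,\dots,m,\\[2mm]
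z^{k+1}=z^k-\gamma\beta\,(Ax^{k+1}-b).
\end{cases}\tag{1.2}
$$

The standard scheme has $\gamma=1$. This is the case of interest, but the proof covers every $\gamma\in(0,1]$.

With a fixed order and $m=2$, the scheme (1.2) is the classical ADMM [5, 7]. With a fixed order and $m=3$, it can diverge on a nonsingular $3\times3$ linear system [2]. For separable objectives, convergence is recovered when $\beta$ is restricted and $m-2$ of the functions are strongly convex; see [1] for $m=3$ and [11] for general $m$. It is also shown in [11] that $m-3$ strongly convex functions do not suffice.

Random permutation was proposed as a remedy by Sun, Luo and Ye [10]. They proved that the expected iterate converges for nonsingular linear systems, and Chen, Li, Liu and Ye [3] extended this to (1.1). These theorems do not control the variance, so they do not describe a single run of the algorithm. The distinction matters: Mihić, Zhu and Ye [9] gave an example on which a closely related scheme, with randomly assembled blocks, converges in expectation but not almost surely. They also gave a sufficient condition for almost sure convergence. It concerns the spectral radius of the expected Kronecker square of the iteration matrix, and it has to be checked for each instance.

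Other guarantees modify the algorithm. Cipolla and Gondzio [4] perform several sweeps per multiplier update on strongly convex problems. Gao, Xu and Zhang [6] sample blocks independently, add proximal terms and shorten the multiplier step. When there are no constraints, (1.2) is randomly permuted coordinate descent, whose complexity was recently determined by Li and Sun [8].

Does the unmodified scheme converge with probability one? In the simulations of [10] it always did on linear systems. To our knowledge there is no proof even for $m=3$, where the cyclic scheme first fails. Our main goal is to settle this case. We prove that for $m=3$ the iterates converge almost surely and in mean square, at a linear rate, for all data and all $\beta>0$. Thus for three blocks the convergence in expectation of [3, 10] is upgraded with no additional assumption.

The proof uses a quadratic potential function. As in the analysis of the cyclic scheme in [11], the potential retains a term from the preceding sweep in order to absorb a crossing term. Here that term is the residual which the sweep leaves behind. The primal error is weighted by the inverse of the averaged Gauss–Seidel matrix introduced in [10]. The expected decrease of the potential then reduces to one matrix inequality. For three blocks we deduce this inequality from the positivity of a $2\times2$ matrix of polynomials on an interval.

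Section 2 fixes the notation and assumptions and proves two elementary lemmas. Section 3 proves convergence, and Section 4 gives the rates. Section 5 contains the two extensions, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Notation

For $M\succeq0$ we write $\|s\|_M^2=s^\top Ms$. The orthogonal projector onto the coordinates of block $i$ is $P_i$. In statements about a single iteration, a superscript $+$ marks the next iterate and $\mathbb E$ is the average over $\pi$.

### 2.2 Assumptions

**Assumption 2.1.** The matrices $D_i:=H_{ii}+\beta A_i^\top A_i$, $i=1,\dots,m$, are positive definite.

**Assumption 2.2.** The model (1.1) has a KKT point $(x^*,z^*)$; that is, $Ax^*=b$ and $Hx^*+h=A^\top z^*$.

The first assumption says that each subproblem in (1.2) has a unique solution. The second says that (1.1) is solvable. Both are in force in Sections 2–4, together with $\beta>0$ and $\gamma\in(0,1]$.

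### 2.3 The iteration in scaled variables

Let $D=\operatorname{diag}(D_1,\dots,D_m)$ and define

$$
G:=D^{-1/2}(H+\beta A^\top A)D^{-1/2},\qquad B:=\sqrt{\gamma\beta}\,AD^{-1/2},\qquad C:=B^\top B,\qquad N:=G-C.
$$

Then $G\succeq0$ has identity diagonal blocks, and $N\succeq0$ because $\gamma\le1$. We use the error variables

$$
u:=D^{1/2}(x-x^*),\qquad y:=-(z-z^*)/\sqrt{\gamma\beta},\qquad w:=(u,y).
$$

A pair $(x,z)$ is a KKT point exactly when $A(x-x^*)=0$ and $H(x-x^*)=A^\top(z-z^*)$. Multiplying the second equation by $(x-x^*)^\top$ shows that both of its sides vanish. Hence the KKT points correspond to the subspace

$$
\mathcal W^*:=\ker G\times\ker B^\top .
$$

We write $\operatorname{dist}(w)$ for the Euclidean distance from $w$ to $\mathcal W^*$. Let $\lambda$ be the smallest positive eigenvalue of $\operatorname{diag}(G,BB^\top)$. Then

$$
\|u\|_G^2+\|B^\top y\|^2\ge\lambda\operatorname{dist}^2(w).\tag{2.1}
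$$

Let $L_\pi$ keep the block $(i,j)$ of $G$ if $j$ is updated no later than $i$, and replace the other blocks by zero. The gradient of $\mathcal L_\beta$ with respect to $u$ is

$$
v:=Gu+B^\top y .
$$

The optimality conditions of the subproblems therefore turn (1.2) into

$$
\delta=L_\pi^{-1}v,\qquad u^+=u-\delta,\qquad y^+=y+Bu^+ .\tag{2.2}
$$

This map is linear in $w$ and fixes every point of $\mathcal W^*$. We also use the residual

$$
e:=Nu+B^\top y=v-Cu,\qquad\text{which satisfies}\qquad e^+=Gu^++B^\top y=v-G\delta .\tag{2.3}
$$

Following [10], we set $Q:=\mathbb E L_\pi^{-1}$, so that $\mathbb E\delta=Qv$.

### 2.4 Two elementary lemmas

The first lemma collects standard facts about a Gauss–Seidel sweep.

**Lemma 2.1.** *Let $G\succeq0$ have identity diagonal blocks, and let $\delta=L_\pi^{-1}v$. Then:*

1. *$2\langle v,\delta\rangle=\|\delta\|^2+\|\delta\|_G^2$, and $\|L_\pi^{-1}\|\le2$;*
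2. *$Q$ is symmetric positive definite, and $Q^{-1}\succeq\frac12(I+G)$;*
3. *$G\preceq mI$, and $R_i:=G-GP_iG\succeq0$ for every $i$.*

*Proof.* 1) The identity follows from $L_\pi+L_\pi^\top=I+G$. It gives $\|\delta\|^2\le2\|v\|\|\delta\|$.

2) Reversing $\pi$ transposes $L_\pi$, so $Q$ is symmetric. By 1), $\langle v,Qv\rangle=\frac12\mathbb E\|\delta\|_{I+G}^2$. This is positive for $v\ne0$, and it is at least $\frac12\|Qv\|^2_{I+G}$ by Jensen's inequality. Now substitute $v=Q^{-1}s$.

3) Since $P_iGP_i=P_i$, we have $\|s\|_G\le\sum_i\|P_is\|\le\sqrt m\|s\|$ and $R_i=(I-GP_i)G(I-P_iG)$. ∎

The second lemma is the only numerical ingredient of the proof. All decimals in it are exact.

**Lemma 2.2.** *Define*

$$
\begin{aligned}
f_1(t)&=28-135t+168t^2+215t^3-104t^4,\\
f_2(t)&=25-299t+312t^2-168t^3,\\
f_3(t)&=310-96t+24t^2 .
\end{aligned}
$$

*For all $t\in[0,\frac32]$ and $\xi,\zeta\in\mathbb R$, we have $f_1(t)\xi^2+2f_2(t)\xi\zeta+f_3(t)\zeta^2\ge\frac{102}{310}\xi^2$.*

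*Proof.* On this interval $220\le f_3\le310$. After minimizing over $\zeta$, it suffices to show that $\Delta:=f_1f_3-f_2^2\ge102$. Expansion gives

$$
\begin{aligned}
\Delta(t)&=8055-29588t-39289t^2+242258t^3-246656t^4+119976t^5-30720t^6\\
&=226.40352+5590.1952\,(t-0.4)+(t-0.4)^2g(t),
\end{aligned}
$$

where

$$
g(t)=62904.216+94657.36\,t-165420.8\,t^2+95400\,t^3-30720\,t^4 .
$$

The quadratic $g''(t)=-330841.6+572400t-368640t^2$ has negative discriminant, so $g$ is concave. Moreover $g(0)>62904$, $g(0.4)=79619$ and $g(1.5)=-851.544$.

On $[0,0.4]$ we therefore have $g\ge62904$, and

$$
\Delta\ge226.4-\frac{5591^2}{4\cdot62904}>102 .
$$

On $[0.4,1.5]$ we have $g\ge-852$, and $\Delta\ge226+(t-0.4)(5590-1.1\cdot852)\ge226$. ∎

## 3 Convergence

We first reduce the decrease of a potential function to an inequality that involves only $G$. This step is valid for every $m$. We then prove that inequality for $m=3$ and deduce convergence.

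### 3.1 Reducing the decrease of a potential function to a matrix inequality

For a parameter $\varepsilon\in(0,1)$, define

$$
\Phi(w):=\|u\|_{Q^{-1}}^2+\|y\|^2+(1-\varepsilon)\Big(\langle u,e\rangle-\tfrac12\|u\|_G^2\Big)+\tfrac13\|u\|_C^2+\tfrac12\|e\|^2 .\tag{3.1}
$$

With $\delta=L_\pi^{-1}v$, define the quadratic form

$$
\mathcal F_G(v):=\tfrac{11}6\,\mathbb E\|\delta\|^2-\mathbb E\|\delta\|_{Q^{-1}}^2-\tfrac12\,\mathbb E\|v-G\delta\|^2-\tfrac29\|Qv\|^2 .\tag{3.2}
$$

**Lemma 3.1.** *For every $w$,*

$$
\mathbb E\,\Phi(w^+)\le\Phi(w)-\mathcal F_G(v)+2\varepsilon\|v\|^2-\varepsilon\|u\|_G^2 .\tag{3.3}
$$

*Proof.* We compute the change of each term in (3.1), using (2.2), (2.3) and Lemma 2.1(1). Since $\mathbb E\delta=Qv$,

$$
\mathbb E\|u^+\|_{Q^{-1}}^2-\|u\|_{Q^{-1}}^2=-2\langle u,v\rangle+\mathbb E\|\delta\|_{Q^{-1}}^2 .\tag{3.4}
$$

Next, $B^\top y=v-Gu$ and $2\langle Gu,u^+\rangle=\|u\|_G^2+\|u^+\|_G^2-\|\delta\|_G^2$. Hence

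$$
\begin{aligned}
\|y^+\|^2-\|y\|^2&=2\langle v-Gu,u^+\rangle+\|u^+\|_C^2\\
&=2\langle u,v\rangle-\|\delta\|^2-\|u\|_G^2-\|u^+\|_N^2 .
\end{aligned}\tag{3.5}
$$

By (2.3),

$$
\langle u^+,e^+\rangle-\langle u,e\rangle=\|u\|_C^2-\langle v,\delta\rangle-\langle Gu,\delta\rangle+\|\delta\|_G^2 .
$$

Subtracting $\frac12(\|u^+\|_G^2-\|u\|_G^2)=-\langle Gu,\delta\rangle+\frac12\|\delta\|_G^2$ gives

$$
\Big(\langle u^+,e^+\rangle-\tfrac12\|u^+\|_G^2\Big)-\Big(\langle u,e\rangle-\tfrac12\|u\|_G^2\Big)=\|u\|_C^2-\tfrac12\|\delta\|^2 .\tag{3.6}
$$

Finally, $Cu=v-e$ yields

$$
\|u^+\|_C^2-\|u\|_C^2=2\langle e,\delta\rangle-\|\delta\|^2-\|\delta\|_N^2 .\tag{3.7}
$$

We add (3.4)–(3.7) with the weights in (3.1), include the change of $\frac12\|e\|^2$, and take expectations. Dropping the nonpositive terms in $N$ and using $C\preceq G$, we obtain

$$
\begin{aligned}
\mathbb E\,\Phi(w^+)-\Phi(w)\le{}&\mathbb E\|\delta\|_{Q^{-1}}^2-\big(\tfrac{11}6-\tfrac\varepsilon2\big)\mathbb E\|\delta\|^2+\tfrac12\mathbb E\|e^+\|^2-\varepsilon\|u\|_G^2\\
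&+\tfrac23\langle e,Qv\rangle-\tfrac12\|e\|^2 .
\end{aligned}
$$

The last line is at most $\frac29\|Qv\|^2$. Together with $\|\delta\|\le2\|v\|$, this proves (3.3). ∎

### 3.2 Proving the matrix inequality for three blocks

In this subsection $m=3$, the vector $v$ is arbitrary, and $e^+$ stands for $v-G\delta$. We write $\pi=(i,j,l)$. The sweep consists of three mutually orthogonal steps,

$$
\delta=d_1+d_2+d_3,\qquad d_1=P_iv,\quad d_2=P_j(I-GP_i)v,\quad d_3=P_l(I-GP_j)(I-GP_i)v .
$$

For random vectors we put $[\xi,\zeta]:=3\,\mathbb E\langle\xi,\zeta\rangle$. Thus $[P_ls,P_ls']=\langle s,s'\rangle$ for deterministic $s$ and $s'$. Define

$$
T:=\tfrac12(3I-G),\qquad p:=Tv,\qquad q:=3\,\mathbb Ed_3,\qquad \omega(s):=\tfrac12P_lG(P_j-P_i)s .
$$

By Lemma 2.1(3), the spectrum of $T$ lies in $[0,\frac32]$. Since $P_lT=P_l-\frac12P_lG(P_i+P_j)$, we have

$$
P_l(I-GP_i)s=P_lTs+\omega(s),\qquad P_l(I-GP_j)s=P_lTs-\omega(s).\tag{3.8}
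$$

Set

$$
a:=\omega(v),\qquad r:=d_3-P_lq .
$$

The vectors $\omega(s)$ and $r$ lie in the range of $P_l$ and have conditional mean zero given $l$. They are therefore orthogonal to every $P_ls'$ with respect to $[\cdot,\cdot]$. Exchanging $j$ and $l$ shows that $d_2$ has the same distribution as $P_lp+a$. Consequently,

$$
\begin{gathered}
3\,\mathbb Ed_2=p,\qquad \sigma:=3Qv=v+p+q,\\
[\delta,\delta]=\|v\|^2+\|p\|^2+\|q\|^2+[a,a]+[r,r].
\end{gathered}\tag{3.9}
$$

The next lemma describes the mean step.

**Lemma 3.2.** *We have*

$$
Q^{-1}\preceq3I,\qquad Q^{-1}\preceq\tfrac34I+\tfrac13G+\tfrac16G^2,\tag{3.10}
$$

*and*

$$
72[a,a]\ge24\langle(9T-5I)v,\,T^2v-q\rangle-\langle v,T(9T-5I)^2v\rangle .\tag{3.11}
$$

*Proof.* Define $J\succeq0$ by $\langle s,Js'\rangle=[\omega(s),\omega(s')]$. The inequality $R_l\succeq0$ gives $\|\omega(s)\|^2\le\frac14\|(P_j-P_i)s\|_G^2$. Averaging over $\pi$,

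$$
\langle s,Js\rangle\le\tfrac34\Big(\tfrac23\|s\|^2-\tfrac13\langle s,(G-I)s\rangle\Big)=\tfrac12\langle s,Ts\rangle .
$$

Thus $0\preceq J\preceq\frac12T$.

We have $d_3=P_l(I-GP_i)v-P_lGd_2$, and the first term has the same mean as $d_2$. Hence $\mathbb Ed_3=\mathbb E(I-P_lG)d_2$. For every $s$ it follows that

$$
\langle s,q\rangle=[P_j(I-GP_l)s,\;P_j(I-GP_i)v]=\langle Ts,Tv\rangle-\langle s,Jv\rangle ,
$$

where the last step exchanges $j$ and $l$ and uses (3.8). Therefore

$$
q=(T^2-J)v .\tag{3.12}
$$

By (3.9) and (3.12),

$$
Q=\tfrac13(I+T+T^2-J)\succeq\tfrac13\big(I+\tfrac12T+T^2\big)=\tfrac1{12}(16I-7G+G^2).
$$

This gives $Q^{-1}\preceq3I$ and $Q^{-1}\preceq12(16I-7G+G^2)^{-1}$. The second bound in (3.10) follows because, for $t\ge0$,

$$
(9+4t+2t^2)(16-7t+t^2)-144=t+t^2(13-10t+2t^2)\ge0 .
$$

Finally, for every $s$,

$$
[a,a]=\langle v,Jv\rangle\ge2\langle s,Jv\rangle-\langle s,Js\rangle\ge2\langle s,T^2v-q\rangle-\tfrac12\langle s,Ts\rangle .
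$$

The choice $s=\frac16(9T-5I)v$ gives (3.11). ∎

We now bound the residual left by a sweep in terms of the same quantities.

**Lemma 3.3.** *We have*

$$
\begin{aligned}
[e^+,e^+]\le{}&\tfrac29\langle v,p\rangle+\tfrac89\big(\|p\|^2+[a,a]\big)+\tfrac83\langle p,q\rangle+\tfrac43[a,r]-\tfrac23\big(\|q\|^2+[r,r]\big)\\
&-\tfrac49\langle p,G(2T+I)p\rangle-\tfrac43\langle p,G(2T-I)q\rangle .
\end{aligned}\tag{3.13}
$$

*Proof.* The residual of a block vanishes right after that block is updated, and it is changed only by later steps. Hence

$$
P_ie^+=-P_iG(d_2+d_3),\qquad P_je^+=-P_jGd_3,\qquad P_le^+=0 .\tag{3.14}
$$

It follows that

$$
\|e^+\|^2=\|d_2+d_3\|_G^2+\|d_3\|^2-\|d_2+d_3\|_{R_i}^2-\|d_3\|_{R_j}^2 .
$$

Let $s:=\frac23p$. Adding the nonnegative quantity $\|d_2+d_3-s\|_{R_i}^2+\|d_3+\frac13d_1-s\|_{R_j}^2$ to the right-hand side, we obtain

$$
\begin{aligned}
\|e^+\|^2\le{}&\big(\|d_2+d_3\|_G^2+\|d_3\|^2\big)+\tfrac23\langle d_3,R_jd_1\rangle+\tfrac19\|d_1\|_{R_j}^2\\
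&-2\big\langle s,\,R_i(d_2+d_3)+R_j(d_3+\tfrac13d_1)\big\rangle+\langle s,(R_i+R_j)s\rangle .
\end{aligned}\tag{3.15}
$$

We average the five terms in turn.

1) By (3.8), $P_lGd_2=P_lp+a-d_3$. So the first term equals $\|d_2\|^2+2\langle d_3,P_lp+a\rangle$. Three times its mean is

$$
\|p\|^2+[a,a]+2\langle p,q\rangle+2[a,r].
$$

2) We have $P_lR_jd_1=P_l(I-GP_j)GP_iv=P_lp-a-d_3$. Hence

$$
[d_3,R_jd_1]=\langle p,q\rangle-[a,r]-\|q\|^2-[r,r].
$$

3) Since $P_jGd_1=P_jv-d_2$, we have $\|d_1\|_{R_j}^2=\|d_1\|^2-\|P_jv-d_2\|^2$. Hence

$$
[d_1,R_jd_1]=2\langle v,p\rangle-\|p\|^2-[a,a].
$$

4) By (3.14), $R_i(d_2+d_3)+R_jd_3=G(d_2+2d_3+e^+)$. Also $R_jd_1=G(d_1-P_jv+d_2)$, and

$$
3\,\mathbb Ee^+=3v-G\sigma=2p-(3I-2T)(p+q).
$$

Therefore

$$
3\,\mathbb E\big(R_i(d_2+d_3)+R_j(d_3+\tfrac13d_1)\big)=G\big((2T+\tfrac13I)p+(2T-I)q\big).
$$

5) Finally, $3\,\mathbb E(R_i+R_j)=2(3G-G^2)=4GT$.

Substituting 1)–5) and $s=\frac23p$ into (3.15) gives (3.13). ∎

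The two preceding lemmas lead to the central estimate.

**Lemma 3.4.** *If $m=3$, then $\mathcal F_G(v)\ge10^{-3}\|v\|^2$ for every $v$.*

*Proof.* Write $\bar\delta=Qv$. Then $\mathbb E\|\delta\|_{Q^{-1}}^2=\langle v,\bar\delta\rangle+\mathbb E\|\delta-\bar\delta\|_{Q^{-1}}^2$. We apply the second bound in (3.10) to the last term, and use

$$
\mathbb E\|\delta\|_G^2=2\langle v,\bar\delta\rangle-\mathbb E\|\delta\|^2,\qquad G(\delta-\bar\delta)=\mathbb Ee^+-e^+ .
$$

This yields

$$
\mathbb E\|\delta\|_{Q^{-1}}^2\le\tfrac53\langle v,\bar\delta\rangle+\tfrac5{12}\mathbb E\|\delta\|^2-\tfrac34\|\bar\delta\|^2-\tfrac13\|\bar\delta\|_G^2+\tfrac16\mathbb E\|e^+\|^2-\tfrac16\|v-G\bar\delta\|^2 .
$$

Insert this into (3.2), put $\bar\delta=\sigma/3$, and multiply by $324$. We get

$$
324\,\mathcal F_G(v)\ge153[\delta,\delta]-180\langle v,\sigma\rangle+19\|\sigma\|^2+12\|\sigma\|_G^2+6\|3v-G\sigma\|^2-72[e^+,e^+].
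$$

By (3.9), (3.13) and $G=3I-2T$, the right-hand side is at least

$$
\begin{aligned}
&207\|v\|^2-\langle v,(288I-72T)\sigma\rangle+\langle\sigma,(109I-96T+24T^2)\sigma\rangle\\
&\quad-16\langle v,p\rangle+89\|p\|^2-192\langle p,q\rangle+201\|q\|^2\\
&\quad+32\langle p,G(2T+I)p\rangle+96\langle p,G(2T-I)q\rangle\\
&\quad+89[a,a]-96[a,r]+201[r,r].
\end{aligned}
$$

The last line is at least $72[a,a]$, because $17\cdot201>48^2$. We bound $72[a,a]$ from below by (3.11), and substitute $p=Tv$ and $\sigma=(I+T)v+q$. The result is

$$
324\,\mathcal F_G(v)\ge\langle v,f_1(T)v\rangle+2\langle v,f_2(T)q\rangle+\langle q,f_3(T)q\rangle,\tag{3.16}
$$

where

$$
\begin{aligned}
f_1(t)={}&207-(288-72t)(1+t)+(109-96t+24t^2)(1+t)^2-16t+89t^2\\
&+32t^2(3-2t)(2t+1)+24t^2(9t-5)-t(9t-5)^2,\\
f_2(t)={}&-(144-36t)+(109-96t+24t^2)(1+t)-96t\\
&+48t(3-2t)(2t-1)-12(9t-5),\\
f_3(t)={}&(109-96t+24t^2)+201 .
\end{aligned}
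$$

After expansion, these are the polynomials of Lemma 2.2. Write $v$ and $q$ in an orthonormal eigenbasis of $T$ and apply that lemma to each coordinate. Then (3.16) gives

$$
\mathcal F_G(v)\ge\frac{102}{310\cdot324}\|v\|^2\ge10^{-3}\|v\|^2 .\qquad∎
$$

**Remark 3.1.** The matrix $Q$ need not commute with $G$. This causes no difficulty, because $q$ is treated as a free vector in (3.16). For the same reason the constant does not depend on the block sizes.

### 3.3 Main result

We state the next lemma for general $m$, since it is used again in Section 5. Its hypothesis is that, for some $\alpha\in(0,1]$,

$$
G\preceq4I,\qquad Q^{-1}\preceq4I,\qquad\mathcal F_G(v)\ge\alpha\|v\|^2\quad\text{for all }v.\tag{3.17}
$$

By Lemmas 2.1, 3.2 and 3.4, condition (3.17) always holds for $m=3$, with $\alpha=10^{-3}$.

**Lemma 3.5.** *Suppose that (3.17) holds. Take $\varepsilon=\alpha/4$ in (3.1), and set $\rho:=1-\alpha\lambda/440\in(0,1)$. Then*

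$$
\tfrac14\|w\|^2\le\Phi(w)\le20\|w\|^2,\tag{3.18}
$$

$$
\mathbb E\,\Phi(w^+)\le\Phi(w)-\tfrac\alpha{22}\big(\|u\|_G^2+\|B^\top y\|^2\big),\tag{3.19}
$$

*and the sequence generated by (1.2) satisfies*

$$
\mathbb E\operatorname{dist}^2(w^k)\le80\rho^k\operatorname{dist}^2(w^0).\tag{3.20}
$$

*Proof.* Lemma 2.1(2) gives $\|u\|_{Q^{-1}}^2-\frac12\|u\|_G^2\ge\frac12\|u\|^2$. Moreover,

$$
\langle u,e\rangle=\|u\|_N^2+\langle Bu,y\rangle\ge-\tfrac13\|u\|_C^2-\tfrac34\|y\|^2 .
$$

These two inequalities imply the lower bound in (3.18). Since $\|N\|,\|C\|\le4$ and $\|B\|\le2$, we have $\|e\|^2\le20\|w\|^2$. Hence

$$
\Phi(w)\le\big(\tfrac{16}3+\sqrt{20}+10\big)\|w\|^2\le20\|w\|^2 .
$$

By (3.3) and (3.17), the expected decrease of $\Phi$ is at least $\frac\alpha4(2\|v\|^2+\|u\|_G^2)$. On the other hand,

$$
\|B^\top y\|^2=\|v-Gu\|^2\le(\|v\|+2\|u\|_G)^2\le\tfrac92\big(2\|v\|^2+\|u\|_G^2\big).
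$$

This proves (3.19).

Define $\Psi(w):=\min_{\bar w\in\mathcal W^*}\Phi(w-\bar w)$. By (3.18),

$$
\tfrac14\operatorname{dist}^2(w)\le\Psi(w)\le20\operatorname{dist}^2(w).
$$

Let $\bar w$ attain the minimum. The iteration is linear and fixes $\bar w$, so (3.19) can be applied to $w-\bar w$. Together with (2.1), it gives

$$
\mathbb E\,\Psi(w^+)\le\Psi(w)-\tfrac{\alpha\lambda}{22}\operatorname{dist}^2(w)\le\rho\,\Psi(w).
$$

The permutations are independent, so this inequality can be iterated. This proves (3.20). ∎

**Theorem 3.1.** *Let $m=3$, and suppose that Assumptions 2.1 and 2.2 hold. For every $\beta>0$, every $\gamma\in(0,1]$ and every starting point, the sequence $\{(x^k,z^k)\}$ generated by the RP-ADMM (1.2) converges almost surely and in mean square. Its limit is a KKT point of (1.1), possibly a random one.*

*Proof.* The vectors $v$ and $Bu$ are linear in $w$ and vanish on $\mathcal W^*$. Hence $\|v\|\le\sqrt{20}\operatorname{dist}(w)$ and $\|Bu\|\le2\operatorname{dist}(w)$. It follows that

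$$
\|u^+-u\|=\|\delta\|\le9\operatorname{dist}(w),\qquad\|y^+-y\|\le\|Bu\|+2\|\delta\|\le20\operatorname{dist}(w).
$$

Therefore

$$
\|w^{k+1}-w^k\|\le22\operatorname{dist}(w^k).\tag{3.21}
$$

By (3.20), the $L^2$ norms of the right-hand side are summable. So $\sum_k\|w^{k+1}-w^k\|$ converges almost surely and in $L^2$, and $w^k$ converges in both senses to some $w^\infty$. By (3.20) again, $w^\infty\in\mathcal W^*$ almost surely. ∎

**Remark 3.2.** Theorem 3.1 applies to the linear system of [2],

$$
\begin{pmatrix}1&1&1\\1&1&2\\1&2&2\end{pmatrix}x=0,
$$

on which the cyclic scheme diverges for every $\beta$. More generally, suppose that the KKT point is unique, and let $M_\pi$ be the matrix of (2.2). Then (3.20) says that $\mathbb E(M_\pi\otimes M_\pi)$ has spectral radius less than one. Thus for the three-block RP-ADMM the criterion of [9] holds on all such instances.

## 4 Convergence rates

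The estimates of Section 3 give a linear rate. They also give a sublinear bound that does not involve $\lambda$.

**Theorem 4.1.** *Under the assumptions of Theorem 3.1, let $\rho=1-\lambda/440000$. Then the following assertions hold.*

1. *For every $k\ge0$,*
$$
\mathbb E\operatorname{dist}^2(w^k)\le80\rho^k\operatorname{dist}^2(w^0),\qquad
\big(\mathbb E\|w^k-w^\infty\|^2\big)^{1/2}\le\frac{200\,\rho^{k/2}}{1-\sqrt\rho}\operatorname{dist}(w^0).
$$
2. *For every $\varrho\in(\sqrt\rho,1)$, almost surely $\|w^k-w^\infty\|=O(\varrho^k)$.*
3. *For every $K\ge1$,*
$$
\frac1K\sum_{k=0}^{K-1}\mathbb E\Big(\|x^k-x^*\|_H^2+\beta\|Ax^k-b\|^2+\|A^\top(z^k-z^*)\|_{D^{-1}}^2\Big)\le\frac{440000}{K}\operatorname{dist}^2(w^0).
$$

*Proof.* 1) The first bound is (3.20). By (3.21),

$$
\|w^k-w^\infty\|\le22\sum_{k'\ge k}\operatorname{dist}(w^{k'}).
$$

The second bound follows from Minkowski's inequality, since $22\sqrt{80}<200$.

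2) By (3.20), the series $\sum_k\varrho^{-k}\operatorname{dist}(w^k)$ has finite expectation. It is therefore finite almost surely, and the claim follows from the preceding display.

3) The summand equals $\mathbb E(\|u^k\|_G^2+\|B^\top y^k\|^2)$. Apply (3.19) to $w^k-\bar w$, where $\bar w$ is the projection of $w^0$ onto $\mathcal W^*$. Then sum over $k$ and use (3.18). ∎

**Remark 4.1.** The numerical constant is crude, but the order $O(\lambda^{-1}\log(1/\epsilon))$ of the iteration bound is optimal for (1.2). To see this, let $H=0$ and $\gamma=1$, let $A$ be square and nonsingular, and suppose that $\lambda<\frac12$. Since $Q\preceq2I$, the matrix $BQB^\top$ has an eigenvalue $\kappa\in(0,2\lambda]$. Along a corresponding eigenvector, the mean of $(Bu^k,y^k)$ is propagated by

$$
\begin{pmatrix}1-\kappa&-\kappa\\1-\kappa&1-\kappa\end{pmatrix}.
$$

Both eigenvalues of this matrix have modulus $\sqrt{1-\kappa}$, in agreement with [10]. Hence for suitable starting points $\mathbb E\|w^k\|^2\ge\|\mathbb Ew^k\|^2\ge c\,(1-2\lambda)^k$ with $c>0$.

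## 5 Two extensions

Lemma 3.4 is strict, and its constant is absolute. It is therefore stable under perturbations, which leads to two further results.

### 5.1 The case $m\ge4$ with $m-3$ strongly convex blocks

**Theorem 5.1.** *There is an absolute constant $c_0>0$ with the following property. Let $m\ge4$ and $\gamma\in(0,1]$, and suppose that Assumptions 2.1 and 2.2 hold. Let $H=\operatorname{diag}(H_0,H_4,\dots,H_m)$, where $H_0\succeq0$ acts on the first three blocks and $H_i\succeq\mu_iI$ with $\mu_i>0$ for $i\ge4$. If*

$$
\beta\sum_{i=4}^m\frac{\|A_i\|^2}{\mu_i}\le c_0,\tag{5.1}
$$

*then the RP-ADMM (1.2) converges to a KKT point almost surely and in mean square, and (3.20) holds with $\alpha=1/2000$.*

*Proof.* It suffices to verify (3.17), because Lemma 3.5 and the proof of Theorem 3.1 use nothing else about $m$.

Let $G'$ be the principal submatrix of $G$ on the first three blocks, and put $G_0=\operatorname{diag}(G',I)$. Let $L_{\pi,0}$ and $Q_0$ be the matrices associated with $G_0$, and split $v=(v',v'')$ accordingly. The order that $\pi$ induces on the first three blocks is uniform. Hence $G_0\preceq3I$, $Q_0^{-1}\preceq3I$, and by Lemma 3.4

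$$
\mathcal F_{G_0}(v)=\mathcal F_{G'}(v')+\tfrac{11}{18}\|v''\|^2\ge10^{-3}\|v\|^2 .
$$

Let $\eta^2$ be the left-hand side of (5.1), and suppose that $\eta\le1/144$. Set $\eta_i:=\sqrt\beta\,\|A_iD_i^{-1/2}\|$. Then $\eta_i\le1$ for all $i$, and $\sum_{i\ge4}\eta_i^2\le\eta^2$. The block $(i,j)$ of $G-G_0$ vanishes if $i=j$ or $\max\{i,j\}\le3$. Otherwise its norm is at most $\eta_i\eta_j$. Summing the squared norms of the blocks, we obtain

$$
\max\big\{\|G-G_0\|,\ \|L_\pi-L_{\pi,0}\|\big\}\le\sqrt{6\eta^2+\eta^4}\le3\eta .
$$

Lemma 2.1(1) now gives $\|L_\pi^{-1}-L_{\pi,0}^{-1}\|\le12\eta$, and so $\|Q-Q_0\|\le12\eta$. Consequently

$$
G\preceq4I,\qquad Q^{-1}\preceq4I,\qquad\|Q^{-1}-Q_0^{-1}\|\le144\eta .
$$

The matrix of $\mathcal F_G$ is the average over $\pi$ of a fixed polynomial in $L_\pi^{-1}$, $L_\pi^{-\top}$, $G$, $Q$ and $Q^{-1}$. Each of these factors has norm at most $4$, and so do their counterparts for $G_0$. Thus

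$$
|\mathcal F_G(v)-\mathcal F_{G_0}(v)|\le c_1\eta\|v\|^2
$$

for an absolute constant $c_1$. Choose $c_0$ such that $\sqrt{c_0}\le\min\{1/144,\,1/(2000c_1)\}$. Then (3.17) holds with $\alpha=1/2000$. ∎

**Remark 5.1.** The constant $c_0$ obtained in this way is very small, and the interest of Theorem 5.1 is qualitative. Section 6.2 of [11] gives problems of this form on which the cyclic scheme diverges for every $\beta>0$. For quadratic programs, random permutation therefore lowers the number of strongly convex blocks that suffices from $m-2$ to $m-3$.

### 5.2 Local convergence for smooth nonquadratic objectives

**Theorem 5.2.** *Let $m=3$, $\beta>0$ and $\gamma\in(0,1]$. Replace the objective of (1.1) by a convex function $\theta$ that is twice continuously differentiable near $x^*$, where $(x^*,z^*)$ is a KKT point. Suppose that $A$ has full row rank and that $\nabla^2\theta(x^*)+\beta A^\top A\succ0$. Then for every $\epsilon\in(0,1)$ there is a neighborhood of $(x^*,z^*)$ such that, from any starting point in it, the RP-ADMM (1.2) converges R-linearly to $(x^*,z^*)$ with probability at least $1-\epsilon$.*

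*Proof.* Use the scaling of Section 2.3 with $H=\nabla^2\theta(x^*)$. The hypotheses give Assumption 2.1 and $\mathcal W^*=\{0\}$.

By the implicit function theorem and convexity, each subproblem has a unique solution when $w$ is small, and that solution is a $C^1$ function of the other variables. Hence $w^+=M_\pi w+o(\|w\|)$, where $M_\pi$ is the matrix of (2.2).

By Lemma 3.5 and (2.1), $\mathbb E\,\Phi(M_\pi w)\le\rho\,\Phi(w)$. Fix $\rho_1\in(\rho,1)$. By (3.18), there is $\phi_0>0$ such that

$$
\mathbb E\,\Phi(w^+)\le\rho_1\Phi(w)\qquad\text{whenever }\Phi(w)\le\phi_0 .
$$

Let $\nu$ be the first $k$ with $\Phi(w^k)>\phi_0$. The stopped sequence $\Phi(w^{\min\{k,\nu\}})$ is a nonnegative supermartingale. Therefore

$$
\mathbb P(\nu<\infty)\le\Phi(w^0)/\phi_0 ,
$$

which is at most $\epsilon$ when $\Phi(w^0)\le\epsilon\phi_0$. Moreover, $\mathbb E\big(\Phi(w^k)\mathbf 1_{\{\nu>k\}}\big)\le\rho_1^k\Phi(w^0)$. As in Theorem 4.1(2), it follows that $w^k\to0$ R-linearly almost surely on the event $\{\nu=\infty\}$. ∎

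## 6 Conclusions

We have proved that the randomly permuted ADMM with three blocks and the standard multiplier update converges almost surely and in mean square on linear systems and on equality constrained convex quadratic programs. The result holds for every penalty parameter, under the assumptions that previously gave convergence of the expected iterate only. The rate is linear and has the optimal order in $\lambda$. We have also treated more blocks under strong convexity of all but three of them, and smooth nonquadratic objectives near a nondegenerate solution.

We have not settled the case of four or more blocks without additional assumptions. Lemmas 3.1 and 3.5 hold for every $m$, but the proof of Lemma 3.4 is specific to three blocks, and we do not claim that the potential (3.1) works in general.
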